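\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathbb H}
\newcommand{\group}{\varGamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prd}{\mathcal P}
\newcommand{\Dd}{\mathcal D}
\newcommand{\etop}{\chi^{\mathrm{top}}}
\newcommand{\eorb}{\chi^{\mathrm{orb}}}

\begin{document}

\title{Hearing the genus and the funnels of a hyperbolic orbisurface}
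\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two non-elementary geometrically finite hyperbolic orbisurfaces of infinite area have the same resonances if and only if they have the same length spectrum. Either set of data determines the genus, the orders of the cone points, the numbers of cusps and funnels, and the width of every funnel. For surfaces, Borthwick, Judge and Perry had determined the topology up to finitely many possibilities. The proof combines the factorization of the Selberg zeta function due to Doll and Pohl with an expansion of the relative scattering determinant at the half-integers. The same expansion shows that, in the absence of cusps, a sector around the negative real axis contains only finitely many resonances, and it gives the critical opening angle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\group\backslash\h$, where $\h$ is the hyperbolic plane and $\group\subset\PSL_2(\R)$ is a finitely generated non-elementary Fuchsian group of infinite covolume. Elliptic and parabolic elements are allowed. The orbisurface $X$ has a genus $g$, cone points of orders $q_1,\dots,q_m\ge2$, a number $n_c\ge0$ of cusps and a number $n_f\ge1$ of funnels. Each funnel is bounded by a closed geodesic. The lengths $\ell_1,\dots,\ell_{n_f}$ of these geodesics are the \emph{funnel widths}.

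Two multisets are attached to $X$. The \emph{length spectrum} $\mathcal L_X$ consists of the translation lengths of the primitive hyperbolic conjugacy classes of~$\group$. The \emph{resonance set} $\mathcal R_X$ consists of the poles of the meromorphically continued resolvent $(\Delta_X-s(1-s))^{-1}$. The funnel widths occur in $\mathcal L_X$, but they carry no label that separates them from the other lengths. It is a basic question of inverse spectral theory whether $\mathcal L_X$ or $\mathcal R_X$ determines the topology of~$X$. Our main result answers it.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be non-elementary geometrically finite hyperbolic orbisurfaces of infinite area. Then $\mathcal L_X=\mathcal L_Y$ if and only if $\mathcal R_X=\mathcal R_Y$. In this case $X$ and $Y$ have the same genus, the same number of cusps and the same number of funnels. They also have the same multiset of cone orders and the same multiset of funnel widths.
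\end{theorem}

One step of the proof is to show that few resonances lie near the negative real axis. Let $d_X>0$ be the length of a shortest non-constant geodesic arc in the convex core of $X$ that is orthogonal to the boundary at both ends. For $\kappa>0$ put
\[
\Sigma_\kappa\coloneqq\{s\in\C:\ \Rea s<0,\ |\Ima s|\le\kappa|\Rea s|\}.
\]

\begin{theorem}\label{thm:sector}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $\kappa<d_X/\pi$, then the number of resonances in $\Sigma_\kappa$ of modulus at most $r$ is $O(r)$.
\item[(ii)] Suppose that $X$ has no cusps. Then $\Sigma_\kappa$ contains finitely many resonances if $\kappa<d_X/\pi$, and infinitely many if $\kappa>d_X/\pi$.
\end{enumerate}
\end{theorem}

We now compare these statements with earlier work and describe the method.

\begin{itemize}
\item For closed surfaces, the equivalence of length spectrum and Laplace spectrum is due to Huber~\cite{Huber}. The genus is then read off from the area. Compact orbisurfaces are treated in \cite{DS,DR}, and surfaces of finite area in~\cite{Mueller}.

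\item The closest result in infinite area is the following; see also \cite[Chapter~13]{Borthwick}.

\begin{thm}[Borthwick, Judge and Perry \cite{BJP}]\label{thm:BJP}
Let $X$ be as above and without cone points. The resonance set determines the length spectrum, the Euler characteristic and the number of cusps. The length spectrum determines the latter two numbers up to finitely many possibilities, and together with them it determines the resonance set.
\end{thm}

Thus the genus and the number of funnels were known to be audible only in the combination $2g+n_f$. If there are neither cusps nor cone points, the order of the Ruelle zeta function at zero also gives the Euler characteristic from the length spectrum; see Hadfield~\cite{Hadfield}. To our knowledge, the determination of $g$, of $n_f$ and of the funnel widths is new even in that case.

\item In particular, the unmarked length spectrum of a compact orientable hyperbolic surface with non-empty geodesic boundary determines its homeomorphism type and its boundary lengths. It does not determine the isometry class, as the isoscattering examples in~\cite{BD} show.

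\item Our starting point is the work of Doll and Pohl~\cite{DP}, which extends the factorization in~\cite{BJP} to orbisurfaces. There, each end and each cone point enters through an explicit model factor, and the relative scattering determinant reflects the rest of the Selberg zeta function across the critical line. We apply this separation of model factors once more, to the scattering determinant itself. All interaction between funnels then carries a factor $\cos\pi s$ (Proposition~\ref{prop:reflection}) and disappears at the half-integers.

\item That the scattering matrix of a conformally compact manifold becomes a differential operator at special values of $s$ goes back to Graham and Zworski~\cite{GrZ}. Guillarmou~\cite{Guillarmou} expressed the determinants of these operators by values of the Selberg zeta function. Without cusps and cone points, our special value formula (Example~\ref{ex:values}) is the two-dimensional case of his, although we know of no earlier use of it for the inverse problem. Cusps contribute an unknown Dirichlet series to the special values. We separate it from the funnel widths by an arithmetic argument (Lemma~\ref{lem:arithmetic}).

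\item For surfaces, Guillop\'e and Zworski~\cite{GZ} proved that the number of resonances of modulus at most $r$ is of order exactly $r^2$. By Theorem~\ref{thm:sector}, almost all of them avoid a sector. Without cusps, only finitely many resonances are real, and $\mathcal R_X$ determines~$d_X$. This contrasts with the hyperbolic cylinder, whose resonances fill a half-lattice.
\end{itemize}

\subsection*{Structure of the article}
Section~\ref{sec:objects} fixes the notation and states the results that we quote. Section~\ref{sec:models} contains the model calculations. In Section~\ref{sec:determinant} we assemble them into a formula for the relative scattering determinant on $\Rea s>1$. Section~\ref{sec:example} illustrates the formula in the simplest case. Theorem~\ref{thm:sector} is proved in Section~\ref{sec:sector} and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Fundamental objects}\label{sec:objects}

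Throughout, $\sigma\coloneqq\Rea s$ and $s_k\coloneqq k+\frac12$. Constants may depend on the orbisurfaces under consideration. We write $F_1\doteq F_2$ if $F_1=e^QF_2$ for a polynomial $Q$ of degree at most~$2$. The Euler characteristics of $X$ are
\[
\etop=2-2g-n_c-n_f,\qquad \eorb=\etop-\sum_{j=1}^m\Bigl(1-\frac1{q_j}\Bigr).
\]

\subsection{Ends}
For $z$ in the upper half-plane and $v=(v^1,v^2)$, $v'$ in $(\R^2\setminus\{0\})/\{\pm1\}$ set
\[
P(z,v)\coloneqq\frac{\Ima z}{|v^2z-v^1|^2},\qquad [v,v']\coloneqq|\det(v,v')|.
\]
Both expressions are invariant under $\PSL_2(\R)$. The vector $v$ lies over the boundary point $v^1/v^2$.

The complement of the limit set in $\partial\h$ is a union of open intervals. They form $n_f$ orbits, and each has an infinite cyclic hyperbolic stabilizer. For the $i$-th funnel choose $g_i\in\PSL_2(\R)$ that maps $(0,\infty)$ onto a corresponding interval, and put
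\[
v_i(t)\coloneqq g_i\bigl(e^{t/2},e^{-t/2}\bigr),\qquad t\in\R.
\]
The stabilizer acts by $t\mapsto t+\ell_i\Z$. On the funnel we use the coordinates $t$ and $\rho=\sin\theta$, where $g_i^{-1}z=e^{t+\mathrm i\theta}$ and $0<\theta\le\pi/2$. We equip $\partial X\coloneqq\bigsqcup_i\R/\ell_i\Z$ with the measure $dt$. An even function of $\omega$ acts on functions on $\partial X$ as a Fourier multiplier, with $\omega\in\frac{2\pi}{\ell_i}\Z$ on the $i$-th circle.

The geodesics that span the intervals form a locally finite family. Their closures are pairwise disjoint and their stabilizers act cocompactly on them. The minimal distance between two of them is therefore positive and attained. This is the number $d=d_X$.

For the $j$-th cusp choose $g_j'\in\PSL_2(\R)$ that conjugates the group generated by $z\mapsto z+1$ to the stabilizer $\group_j$ of the cusp, and put $u_j\coloneqq g_j'(1,0)$. Then $y=P(z,u_j)$ is the height in this cusp.

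\subsection{Zeta functions}
The Selberg zeta function is given for $\sigma>1$ by
\[
Z_X(s)=\prod_{\ell\in\mathcal L_X}\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell}\bigr).
\]
It determines $\mathcal L_X$ and is determined by it. The zeta functions of the hyperbolic cylinder and of the funnel of width $\ell$ are
\[
Z_\ell(s)\coloneqq\prod_{n\ge0}\bigl(1-e^{-(s+n)\ell}\bigr)^2,\qquad
Z^F_\ell(s)\coloneqq e^{-s\ell/4}\prod_{n\ge0}\bigl(1-e^{-(s+2n+1)\ell}\bigr)^2.
\]
We denote by $m_X(s)$ the multiplicity of $s$ in $\mathcal R_X$ and by $\Prd_X$ the Weierstrass product of genus $2$ over $\mathcal R_X$. It is entire of order at most~$2$.

Let $G$ be the Barnes function and $G_\infty(s)\coloneqq(2\pi)^{-s}\Gamma(s)G(s)^2$. The contribution of the topology and of the cone points is
\begin{equation}\label{eq:H}
H_X(s)\coloneqq G_\infty(s)^{-\eorb}\prod_{j=1}^m\prod_{n=0}^{q_j-1}\Gamma\Bigl(\frac{s+n}{q_j}\Bigr)^{1-\frac{2n+1}{q_j}}.
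\end{equation}
By \cite[Section~2]{DP}, it extends from $(0,\infty)$ to a quotient of entire functions of order at most $2$. Its divisor is supported on $-\N_0$, and its order at $-k$ is
\begin{equation}\label{eq:nu}
\nu_X(k)=-(2k+1)\etop+2\sum_{j=1}^m\bigl(k-\lfloor k/q_j\rfloor\bigr).
\end{equation}

\subsection{Scattering matrix}
Let $\sigma>1$ and $s\notin\frac12\Z$. For $(f,a)\in C^\infty(\partial X)\oplus\C^{n_c}$ there is a unique solution of $\Delta_Xu=s(1-s)u$ with
\begin{align*}
u&\sim\rho^{1-s}(f+\cdots)+\rho^s(\tilde f+\cdots)&&\text{in the funnels},\\
u&=a_jy^s+\tilde a_jy^{1-s}+O(y^{-\infty})&&\text{in the $j$-th cusp}.
\end{align*}
The dots stand for asymptotic series in $\rho^2$. We call $(f,a)$ the incoming and $(\tilde f,\tilde a)$ the outgoing data. The scattering matrix is $S_X(s)\colon(f,a)\mapsto(\tilde f,\tilde a)$. It continues meromorphically to $\C$ and satisfies
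\begin{equation}\label{eq:inversion}
S_X(s)S_X(1-s)=\operatorname{id};
\end{equation}
see \cite[Section~5]{DFP}. Let $S_F(s)$ be the scattering matrix of the union of the funnels, with Dirichlet conditions on their boundary geodesics. The \emph{relative scattering determinant} is the Fredholm determinant
\[
\tau_X(s)\coloneqq\det\Bigl(\bigl(S_F(s)\oplus(-\operatorname{id})\bigr)^{-1}S_X(s)\Bigr).
\]

We use the untwisted case of the following theorem. Without cone points it is contained in~\cite{BJP}.

\begin{thm}[{\cite[Theorem~1 and Proposition~7.2]{DP}}]\label{thm:DP}
The function $Z_X$ is meromorphic on $\C$, and
\begin{equation}\label{eq:factorization}
Z_X(s)\doteq H_X(s)\,\Gamma(s-\tfrac12)^{n_c}\,\Prd_X(s).
\end{equation}
Moreover,
\begin{equation}\label{eq:functional}
\tau_X(s)=e^{Q(s)}\,\frac{H_X(s)}{H_X(1-s)}\,\frac{Z_X(1-s)}{Z_X(s)}\,
\frac{\Gamma(s-\frac12)^{n_c}}{\Gamma(\frac12-s)^{n_c}}
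\prod_{i=1}^{n_f}\frac{Z^F_{\ell_i}(s)}{Z^F_{\ell_i}(1-s)},
\end{equation}
where $Q$ is a polynomial of degree at most $1$, which is constant if $n_c=0$.
\end{thm}

A different normalization of the heights in the cusps changes only the polynomial~$Q$.

\subsection{Dirichlet series}
By a \emph{Dirichlet series} we mean a series $\sum_\lambda a_\lambda e^{-\lambda s}$ that converges absolutely for large $\sigma$ and has only finitely many exponents $\lambda$ below any given bound. If it is not zero, it equals $ae^{-\lambda_0s}(1+O(e^{-\eps\sigma}))$ as $\sigma\to\infty$, with $a\neq0$ and $\eps>0$. Its reciprocal is then a Dirichlet series as well.

\section{Model cases}\label{sec:models}

We set
\[
c(s)\coloneqq\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)},\qquad
b_s(\omega)\coloneqq\frac{\Gamma(s+\mathrm i\omega)\Gamma(s-\mathrm i\omega)}{\Gamma(2s)}.
\]
The beta integral gives
\begin{equation}\label{eq:beta}
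\int_\R\frac{dx}{(1+x^2)^s}=\frac1{c(s)},\qquad
\int_\R\frac{e^{-\mathrm i\omega t}\,dt}{(2\cosh\frac t2)^{2s}}=b_s(\omega).
\end{equation}

\subsection{Hyperbolic cylinder and funnel}
Let $v(t)=(e^{t/2},e^{-t/2})$. Let $K_0(s)$ and $W(s)$ be the Fourier multipliers with symbols
\[
b_s(\omega)\frac{\cosh\pi\omega}{\cos\pi s}\qquad\text{and}\qquad\frac1{b_s(\omega)\cosh\pi\omega},
\]
respectively. Thus $K_0(s)^{-1}=\cos(\pi s)\,W(s)$.

\begin{lemma}\label{lem:cylinder}
Let $\sigma>1$, $s\notin\frac12\Z$, and let $f$ be a trigonometric polynomial. The function $\int_\R P(z,v(t'))^sf(t')\,dt'$ has incoming data $f/c(s)$ and outgoing data $K_0(s)f$ along $(0,\infty)$. Along $(-\infty,0)$ it has incoming data $0$ and outgoing data $b_sf$. Consequently,
\begin{equation}\label{eq:SF}
S_F(s)=c(s)\bigl(K_0(s)-b_s\bigr)=c(s)K_0(s)\Bigl(1-\frac{\cos\pi s}{\cosh\pi\omega}\Bigr).
\end{equation}
\end{lemma}

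\begin{proof}
We may take $f=e^{\mathrm i\omega t}$. For $z=e^{t+\mathrm i\theta}$ we have
\[
P(z,v(t'))=\frac{\sin\theta}{2\cosh(t-t')-2\cos\theta}.
\]
The integral converges for $\sigma>0$. It is $e^{\mathrm i\omega t}$ times a solution of the separated differential equation in $\theta$. Hence its incoming and outgoing data are holomorphic in $s$ on $\{\sigma>0\}\setminus\frac12\Z$.

Let $\theta\to0$. For $\sigma>\frac12$, the substitution $t'-t=\theta x$ and \eqref{eq:beta} show that the coefficient of $\rho^{1-s}$ is $f/c(s)$. For $0<\sigma<\frac12$, dominated convergence shows that the coefficient of $\rho^s$ is $f$ times
\[
\int_\R\frac{e^{-\mathrm i\omega t}\,dt}{|2\sinh\frac t2|^{2s}}
=\sum_\pm\frac{\Gamma(1-2s)\Gamma(s\pm\mathrm i\omega)}{\Gamma(1-s\pm\mathrm i\omega)}
=b_s(\omega)\frac{\cosh\pi\omega}{\cos\pi s}.
\]
Both identities continue analytically. The claim for $\theta\to\pi$ follows from \eqref{eq:beta}. Subtracting the mirror image in the imaginary axis produces the solution with Dirichlet conditions, which gives~\eqref{eq:SF}.
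\end{proof}

The determinant of the last factor in \eqref{eq:SF} on a circle of length $\ell$ is
\[
E_\ell(s)\coloneqq\prod_{\omega\in\frac{2\pi}\ell\Z}\Bigl(1-\frac{\cos\pi s}{\cosh\pi\omega}\Bigr).
\]

\begin{lemma}\label{lem:E}
We have $E_\ell(s)\doteq Z_\ell(s)\,Z^F_\ell(1-s)/Z^F_\ell(s)$.
\end{lemma}

\begin{proof}
The function $E_\ell$ is entire, satisfies $\log|E_\ell(s)|\le C(1+|s|)^2$, and has double zeros exactly at $2\Z+\frac{2\pi\mathrm i}\ell\Z$. The functions $Z_\ell(s)/Z^F_\ell(s)$ and $Z^F_\ell(1-s)$ are entire of order $2$. They have double zeros exactly at $-2\N_0+\frac{2\pi\mathrm i}\ell\Z$ and $2\N+\frac{2\pi\mathrm i}\ell\Z$, respectively. Hadamard's factorization theorem applies.
\end{proof}

\begin{lemma}\label{lem:W}
On $\sigma>1$, $W(s)$ is a holomorphic family of trace class operators on $L^2(\partial X)$. For $\sigma\ge2$ its trace norm satisfies $\|W(s)\|_1\le C\,4^\sigma|s|^{1/2}$.
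\end{lemma}

\begin{proof}
By Stirling's formula the symbol is $O(|\omega|^{1-2\sigma})$, locally uniformly in $s$. This proves the first claim. The symbol equals
\[
\frac{\Gamma(2s)}{\Gamma(s)^2}\cdot\frac1{\cosh\pi\omega}\prod_{n\ge0}\Bigl(1+\frac{\omega^2}{(s+n)^2}\Bigr).
\]
The first factor is $O(4^\sigma|s|^{1/2})$. For $\sigma\ge2$ the modulus of the infinite product is at most its value at $s=\frac32$, which is $\cosh(\pi\omega)/(1+4\omega^2)$. We sum over $\omega$.
\end{proof}

\subsection{Pairs of ends}
Consider two distinct intervals of discontinuity whose geodesics have distance $d'$. We may move the geodesics to $|z|=1$ and $|z|=e^{d'}$. After translating and possibly reversing the parameters, the vectors over the two intervals become
\[
\sqrt2\,\bigl(\sinh\tfrac t2,\cosh\tfrac t2\bigr)\quad\text{and}\quad
\sqrt2\,\bigl(e^{d'/2}\cosh\tfrac{t'}2,\ e^{-d'/2}\sinh\tfrac{t'}2\bigr).
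\]
Their bracket is
\begin{equation}\label{eq:twofunnels}
2e^{d'/2}\cosh\tfrac t2\cosh\tfrac{t'}2-2e^{-d'/2}\sinh\tfrac t2\sinh\tfrac{t'}2\ \ge\ 2e^{d'/2},
\end{equation}
with equality at $t=t'=0$.

Next let $v\in\group u_j$. It lies over a parabolic fixed point, which $g_i^{-1}$ maps into $(-\infty,0)$. Hence there are $\alpha_v>0$ and $t_v\in\R$, depending also on $i$, with
\begin{equation}\label{eq:cuspfunnel}
[v_i(t),v]=2\alpha_v\cosh\tfrac{t-t_v}2 .
\end{equation}

\subsection{Cones}

\begin{lemma}\label{lem:cone}
For every $q\ge2$ there is a $q$-periodic function $\beta_q\colon\Z\to\R$ with
\[
\sum_{k=0}^{q-1}\beta_q(k)e^{-2\pi\mathrm ik/q}=\frac{\pi}{\sin(\pi/q)},
\]
such that the logarithmic derivative of $H_X(1-s)/H_X(s)$ at $s_k$ equals $\sum_{j=1}^m\beta_{q_j}(k)$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $G_\infty(s)/G_\infty(1-s)$ is $-(2s-1)\pi\cot\pi s$, which vanishes at $s_k$. Put $\epsilon_n\coloneqq\frac{2n+1}q-1$, so that $\epsilon_{q-1-n}=-\epsilon_n$. By \eqref{eq:H} and the reflection formula for the digamma function, a cone point of order $q$ contributes
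\[
\beta_q(k)\coloneqq-\frac\pi q\sum_{n=0}^{q-1}\epsilon_n\cot\frac{\pi(s_k+n)}q .
\]
Let $\zeta=e^{2\pi\mathrm i/q}$ and $\theta_n=\pi(n+\frac12)/q$. Then $\sum_n\epsilon_n\zeta^n=2/(\zeta-1)$. The symmetry $\theta\mapsto\pi-\theta$ gives
\[
\sum_{n=0}^{q-1}\zeta^{-n}\cot\theta_n=-\mathrm ie^{\pi\mathrm i/q}\sum_{n=0}^{q-1}2\cos^2\theta_n=-\mathrm iq\,e^{\pi\mathrm i/q}.
\]
The required sum is $-\pi/q$ times the product of these two numbers.
\end{proof}

\section{The scattering determinant on a right half-plane}\label{sec:determinant}

\subsection{The scattering matrix as a sum over the group}
For $\sigma>1$ we define an integral operator $K_1(s)$ on $\partial X$, a map $U(s)\colon\C^{n_c}\to L^2(\partial X)$ with components $U_j$, and an $n_c\times n_c$ matrix $D(s)$ by
\begin{align*}
K_1(s;t,t')&\coloneqq\sideset{}{'}\sum_{\gamma\in\group}[v_i(t),\gamma v_{i'}(t')]^{-2s},\\
U_j(s;t)&\coloneqq\sum_{v\in\group u_j}[v_i(t),v]^{-2s},\\
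D_{jj'}(s)&\coloneqq\sum_{v\in\group_j\backslash\group u_{j'},\ v\neq u_j}[u_j,v]^{-2s}.
\end{align*}
Here $t$ and $t'$ lie on the $i$-th and $i'$-th circle. The prime excludes those $\gamma$ for which the two vectors lie over the same interval. These are the standard Poincar\'e and Eisenstein series, and they converge absolutely and locally uniformly for $\sigma>1$. The entries of $D$ are Dirichlet series with coefficients in $\N_0$. We write $U^\top f\coloneqq(\int_{\partial X}U_jf\,dt)_j$.

\begin{lemma}\label{lem:S}
For $\sigma>1$ and $s\notin\frac12\Z$,
\[
S_X(s)=\begin{pmatrix}c(s)\bigl(K_0(s)+K_1(s)\bigr)&U(s)\\ U(s)^\top&c(s)^{-1}D(s)\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
By continuity it suffices to consider data $(f,a)$ with $f$ a trigonometric polynomial on each circle. The function
\[
u(z)=c(s)\sum_i\sum_{\gamma\in\group}\int_0^{\ell_i}P(z,\gamma v_i(t))^sf(t)\,dt+\sum_ja_j\sum_{v\in\group u_j}P(z,v)^s
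\]
is $\group$-invariant and solves $\Delta u=s(1-s)u$.

In the $i$-th funnel, the terms that lie over the interval of this funnel form the integral of Lemma~\ref{lem:cylinder}. They give incoming data $f$ and outgoing data $c(s)K_0(s)f$. All other vectors $v$ lie over points outside this interval, and $\rho^{-s}P(z,v)^s\to[v_i(t),v]^{-2s}$ with dominated convergence. They contribute $c(s)K_1(s)f+U(s)a$ to the outgoing data and nothing to the incoming data.

In the $j$-th cusp, the term $v=u_j$ is $a_jy^s$. By \eqref{eq:beta}, the $\group_j$-orbit of any other vector $v$ contributes $c(s)^{-1}[u_j,v]^{-2s}y^{1-s}$ to the constant term. Summing and integrating over the orbits gives the second row.
\end{proof}

\subsection{Removing the model factors}
Put $A(s)\coloneqq W(s)K_1(s)$ and $B(s)\coloneqq W(s)U(s)$. For $\sigma>1$ and $w\in\C$ define
\[
\mathcal T(s,w)\coloneqq\det\begin{pmatrix}1+wA(s)&wB(s)\\U(s)^\top&D(s)\end{pmatrix},\qquad
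T_X(s)\coloneqq\mathcal T(s,\cos\pi s).
\]
By Lemma~\ref{lem:W} these functions are holomorphic. We also set $\Dd_X\coloneqq\det D$, with $\Dd_X=1$ if $n_c=0$. Whenever $1+wA$ is invertible,
\begin{equation}\label{eq:Schur}
\mathcal T(s,w)=\det(1+wA)\,\det\bigl(D-wU^\top(1+wA)^{-1}B\bigr).
\end{equation}

\begin{prop}\label{prop:reflection}
On $\sigma>1$ we have
\begin{equation}\label{eq:tau}
\tau_X(s)=\bigl(-c(s)\bigr)^{-n_c}\,\frac{T_X(s)}{\prod_iE_{\ell_i}(s)}
\end{equation}
and
\begin{equation}\label{eq:reflection}
\frac{\Prd_X(1-s)}{\Prd_X(s)}\doteq c(s)^{-n_c}\,\frac{T_X(s)}{\prod_iZ_{\ell_i}(s)}.
\end{equation}
In particular, $m_X(1-s)$ is the order of vanishing of $T_X$ at~$s$.
\end{prop}

\begin{proof}
We insert \eqref{eq:SF} and Lemma~\ref{lem:S} into the definition of $\tau_X$. We extract $c(s)^{-1}$ from the second block column, $-1$ from the second block row, and $(1-\cos\pi s/\cosh\pi\omega)^{-1}$ from the first block row. Since $K_0^{-1}=\cos(\pi s)W$, this gives~\eqref{eq:tau}.

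By Theorem~\ref{thm:DP},
\[
\tau_X(s)\doteq\frac{\Prd_X(1-s)}{\Prd_X(s)}\prod_i\frac{Z^F_{\ell_i}(s)}{Z^F_{\ell_i}(1-s)}.
\]
Together with Lemma~\ref{lem:E} this gives \eqref{eq:reflection}. Finally, $c$ and $Z_{\ell_i}$ have neither zeros nor poles in $\sigma>1$, and by \eqref{eq:factorization} the same holds for $\Prd_X$.
\end{proof}

\begin{lemma}\label{lem:bounds}
For $\sigma\ge2$ we have
\begin{equation}\label{eq:Abound}
\|A(s)\|_1\le C|s|^{1/2}e^{-d\sigma},
\end{equation}
and the norms of $B(s)$, $U(s)$ and $D(s)$ are $O(e^{C\sigma})$. Moreover,
\begin{equation}\label{eq:B}
B_j(s;t)=\frac1{2\pi}\sum_{v\in\group u_j}\frac{\alpha_v^{-2s}}{\cosh\frac{t-t_v}2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:twofunnels}, $|K_1(s;t,t')|\le(4e^d)^{2-\sigma}K_1(2;t,t')$, and the kernel $K_1(2;\cdot,\cdot)$ is bounded. Lemma~\ref{lem:W} now gives \eqref{eq:Abound}. By \eqref{eq:cuspfunnel} and \eqref{eq:beta}, the term of $U_j$ belonging to $v$ has Fourier transform $\alpha_v^{-2s}e^{-\mathrm i\omega t_v}b_s(\omega)$. The multiplier $W$ replaces $b_s(\omega)$ by $1/\cosh\pi\omega$, which is the Fourier transform of $(2\pi\cosh\frac t2)^{-1}$. This proves \eqref{eq:B}. The series for $B$, $U$ and $D$ converge absolutely at $s=2$, so the numbers $\alpha_v$ and $[u_j,v]$ in them are bounded away from zero. The remaining bounds follow.
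\end{proof}

\subsection{Behavior at the half-integers}

\begin{lemma}\label{lem:D}
The function $\Dd_X$ is a non-zero Dirichlet series with integer coefficients.
\end{lemma}

\begin{proof}
We only have to show that $\Dd_X\not\equiv0$ when $n_c\ge1$. Let $\Phi(s)$ be the cusp--cusp block of $S_X(s)$. It is meromorphic on $\C$ and equals $D(s)/c(s)$ for $\sigma>1$. Take a large real $s\notin\frac12\Z$ such that $S_X$ is holomorphic at $s$ and at $1-s$. By \eqref{eq:Abound}, the funnel--funnel block
\[
c(s)K_0(s)\bigl(1+\cos(\pi s)A(s)\bigr)
\]
of $S_X(s)$ is injective.

Suppose that $\Phi(1-s)a=0$. Then $S_X(1-s)(0,a)=(f,0)$ for some $f$, and \eqref{eq:inversion} gives $S_X(s)(f,0)=(0,a)$. The first component forces $f=0$, and hence $a=0$. Thus $\det\Phi(1-s)\neq0$, and $\det\Phi$ does not vanish identically.
\end{proof}

\begin{prop}\label{prop:half}
For all large $k$ we have $T_X(s_k)=\Dd_X(s_k)\ne0$. Moreover, there are $\lambda_0\in\R$, $\eps>0$ and a locally integrable function $\varphi$ on $\R$ with the following properties. The support of $\varphi$ is bounded below, $e^{-\sigma x}\varphi(x)$ is integrable for large $\sigma$, and
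\begin{equation}\label{eq:derivative}
\frac{T_X'(s_k)}{T_X(s_k)}=-\lambda_0+(-1)^k\int_\R e^{-s_kx}\varphi(x)\,dx+O(e^{-\eps k}).
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from $\cos\pi s_k=0$ and Lemma~\ref{lem:D}. The derivative of $\cos\pi s$ at $s_k$ is $-\pi(-1)^k$. Hence \eqref{eq:Schur} gives
\[
\frac{T_X'}{T_X}=\frac{\Dd_X'}{\Dd_X}-\pi(-1)^k\bigl(\Tr A-\Tr(D^{-1}U^\top B)\bigr)\qquad\text{at }s=s_k.
\]
The first term is $-\lambda_0+O(e^{-\eps k})$, and $\Tr A(s_k)$ is exponentially small by \eqref{eq:Abound}. By \eqref{eq:cuspfunnel} and \eqref{eq:B}, each entry of $U^\top B$ is an absolutely convergent sum of integrals
\[
\frac1{2\pi}\int_0^{\ell_i}\Bigl(2\alpha_v\alpha_{v'}\cosh\frac{t-t_v}2\Bigr)^{-2s}\frac{dt}{\cosh\frac{t-t_{v'}}2}.
\]
Substitute $x=2\log\bigl(2\alpha_v\alpha_{v'}\cosh\frac{t-t_v}2\bigr)$. Each entry becomes the Laplace transform of an absolutely continuous measure whose support is bounded below. By Lemma~\ref{lem:D} the entries of $D^{-1}$ are Dirichlet series. Multiplication by a Dirichlet series amounts to convolution with a discrete measure, and this preserves absolute continuity.
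\end{proof}

\begin{cor}\label{cor:poles}
For all large $k$, the point $\frac12-k$ is not a resonance, and $Z_X$ has order $-n_c$ there.
\end{cor}

\begin{proof}
Combine Propositions~\ref{prop:reflection} and~\ref{prop:half} with \eqref{eq:factorization}.
\end{proof}

\section{An example}\label{sec:example}

\begin{example}\label{ex:values}
Suppose that $X$ has neither cusps nor cone points, and write $\chi=\etop$. By \eqref{eq:tau} we have $\tau_X(s_k)=1$ for all $k\ge1$. The function $R(s)=G_\infty(s)/G_\infty(1-s)$ satisfies $R(\frac12)=1$ and $R(s+1)=-R(s)/(4\sin^2\pi s)$, so $R(s_k)=(-4)^{-k}$. Furthermore,
\[
\frac{Z^F_\ell(1-s_k)}{Z^F_\ell(s_k)}=e^{k\ell/2}\prod_{n=0}^{k-1}\bigl(1-e^{-(\frac32-k+2n)\ell}\bigr)^2=\prod_{n=1}^k4\sinh^2\frac{(2n-1)\ell}4 .
\]
By \eqref{eq:functional} there is a constant $C_X\neq0$ such that
\[
r_k\coloneqq\frac{Z_X(\frac12-k)}{Z_X(\frac12+k)}=C_X\,(-4)^{-k\chi}\prod_{i=1}^{n_f}\prod_{n=1}^k4\sinh^2\frac{(2n-1)\ell_i}4\qquad(k\ge1).
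\]
The left hand side depends only on $\mathcal L_X$. For $k\ge2$ we obtain
\[
\log\Bigl|\frac{r_k}{r_{k-1}}\Bigr|=\Bigl(k-\frac12\Bigr)\sum_i\ell_i-\chi\log4+2\sum_i\log\bigl(1-e^{-(k-\frac12)\ell_i}\bigr).
\]
As $k\to\infty$, the linear part gives the total boundary length and $\chi$. The leading term of the remainder gives the smallest funnel width and its multiplicity. After subtracting its contribution we find the next width, and so on.
\end{example}

\section{Resonances near the negative real axis}\label{sec:sector}

By Proposition~\ref{prop:reflection} we have to count zeros of $T_X$. Write $w=\cos\pi s$. By \eqref{eq:Abound},
\begin{equation}\label{eq:wA}
\|wA(s)\|_1\le C|s|^{1/2}e^{\pi|\Ima s|-d\sigma}\qquad(\sigma\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Let $\kappa<\kappa'<d/\pi$. On the sector $|\Ima s|\le\kappa'\sigma$ we have $\|wA(s)\|_1\le\frac12$ for large $|s|$. If $n_c=0$, then $T_X=\det(1+wA)$ does not vanish there. This is the first half of~(ii).

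In general, \eqref{eq:Schur} and Lemma~\ref{lem:bounds} give $|T_X(s)|\le e^{C|s|}$ on this sector for large $|s|$. On the other hand, $|T_X(s_k)|\ge e^{-Ck}$ by Lemma~\ref{lem:D} and Proposition~\ref{prop:half}. Consider $z\mapsto T_X(s_kz)$ on the fixed simply connected domain
\[
\{z:\ |\Ima z|<\kappa'\Rea z,\ \tfrac14<|z|<4\}.
\]
We map this domain conformally to a disk, with $1$ going to the center, and apply Jensen's formula. It shows that there are $O(k)$ zeros with $|\Ima z|\le\kappa\Rea z$ and $\frac12\le|z|\le2$. Summation over dyadic values of $k$ proves~(i).

It remains to prove the second half of (ii). Let $n_c=0$ and $\theta_0\coloneqq\arctan(d/\pi)$. Assume that $T_X$ has only finitely many zeros with $\sigma\ge2$ in a sector $|\arg s|\le\theta_2$, where $\theta_0<\theta_2<\pi/2$. Fix $\theta_1\in(\theta_0,\theta_2)$. We use the indicator
\[
h_F(\theta)\coloneqq\limsup_{r\to\infty}r^{-1}\log|F(re^{\mathrm i\theta})|
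\]
of a function $F$ of exponential type in a sector. It is trigonometrically convex \cite[Chapter~5]{Boas}.

For large $|s|$ let $L$ be the holomorphic logarithm of $T_X$ on the sector that tends to $0$ along the real axis. By \eqref{eq:reflection}, \eqref{eq:factorization} and Stirling's formula, $\Rea L(s)\le C|s|^3$. The Borel--Carath\'eodory inequality then gives $|L(s)|\le C|s|^3$ for $|\arg s|\le\theta_1$. Hence $h_L(\theta_1)\le0$. Also $h_L(0)\le-d$ by \eqref{eq:wA}. By convexity there is $\eps>0$ with
\begin{equation}\label{eq:hL}
h_L(\theta)\le-\eps\qquad(0\le\theta\le\theta_0).
\end{equation}

We now compute $h_L$ directly. Let $a_n(s)\coloneqq\Tr A(s)^n$ for $n=1,2$. By \eqref{eq:Abound}, $h_{a_n}(0)\le-nd$, and $a_n$ grows at most polynomially on $\sigma\ge2$. Convexity on $[0,\frac\pi2]$ and on $[-\frac\pi2,0]$ gives $h_{a_n}(\theta)\le h_{a_n}(0)\cos\theta$. Convexity on $[-\theta,\theta]$ then forces
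\[
h_{a_n}(\theta)=h_{a_n}(0)\cos\theta\qquad(|\theta|<\tfrac\pi2),
\]
where the value $-\infty$ is allowed.

For real $s$, the operator $W$ is positive and the kernel of $K_1$ is positive and symmetric. Let $e_0$ be the normalized constant function on $\partial X$. Then
\[
a_2(s)=\Tr\bigl(W^{1/2}K_1W^{1/2}\bigr)^2\ge\Bigl(\frac{\Gamma(2s)}{\Gamma(s)^2}\langle K_1e_0,e_0\rangle\Bigr)^2.
\]
Apply \eqref{eq:twofunnels} to a pair of geodesics at distance $d$ and integrate over $|t|,|t'|\le s^{-1/2}$. This yields $\langle K_1e_0,e_0\rangle\ge C^{-1}s^{-1}(4e^d)^{-s}$ for large $s$. Hence $h_{a_2}(0)=-2d$.

Let $0<\theta<\theta_0$ and $\eta\coloneqq\pi\sin\theta-d\cos\theta$, so that $\eta<0$. On the ray $\arg s=\theta$,
\[
L=wa_1-\tfrac12w^2a_2+O\bigl(\|wA\|_1^3\bigr).
\]
The second term has indicator $2\eta$, and the remainder has indicator at most $3\eta$. If $h_{a_1}(0)=-d$, then the first term has indicator $\eta$, and so $h_L(\theta)=\eta$. If $h_{a_1}(0)<-d$, then the indicator of the first term is smaller than $2\eta$ for $\theta$ close to $\theta_0$, and so $h_L(\theta)=2\eta$. In both cases $h_L(\theta)\to0$ as $\theta\uparrow\theta_0$. This contradicts~\eqref{eq:hL}.
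\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ and $Y$ be as in Theorem~\ref{thm:main}. We prove the two implications first and recover the funnel widths afterwards.

\subsection{From the resonances to the length spectrum}
This step follows the pattern of \cite{BJP} and \cite{DS}, with \eqref{eq:factorization} as input.

\begin{prop}\label{prop:RtoL}
If $\mathcal R_X=\mathcal R_Y$, then $\mathcal L_X=\mathcal L_Y$. Moreover, $X$ and $Y$ have the same number of cusps, the same cone orders and the same value of $\etop$.
\end{prop}

\begin{proof}
By \eqref{eq:factorization},
\[
\frac{Z_X(s)}{Z_Y(s)}\doteq\frac{H_X(s)}{H_Y(s)}\,\Gamma(s-\tfrac12)^{n_c(X)-n_c(Y)}.
\]
Let $\mu(\zeta)$ be the order of this function at $\zeta$. It vanishes unless $\zeta\in\frac12-\frac12\N_0$, and it is $O(1+|\zeta|)$. Hadamard's theorem gives, for $\sigma>1$,
\[
\frac{d^3}{ds^3}\log\frac{Z_X(s)}{Z_Y(s)}=\sum_\zeta\frac{2\mu(\zeta)}{(s-\zeta)^3}=\int_0^\infty e^{-sx}\,x^2\sum_\zeta\mu(\zeta)e^{\zeta x}\,dx.
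\]
The left hand side is the Laplace transform of a discrete measure. The right hand side is that of an absolutely continuous measure. Hence both measures vanish. Since $Z_X/Z_Y\to1$ as $\sigma\to\infty$, we obtain $Z_X=Z_Y$. We also obtain $\mu=0$, that is, $n_c(X)=n_c(Y)$ and $\nu_X=\nu_Y$.

By \eqref{eq:nu}, $\nu_X(0)$ determines $\etop$, and then $\nu_X(1)$ determines $m$. The remaining values determine $\sum_j\lfloor k/q_j\rfloor$ for all $k$. Their successive differences count the $q_j$ that divide $k$, and these counts determine the multiset of cone orders.
\end{proof}

\subsection{From the length spectrum to the resonances}

\begin{prop}\label{prop:LtoR}
If $\mathcal L_X=\mathcal L_Y$, then $\mathcal R_X=\mathcal R_Y$.
\end{prop}

\begin{proof}
We have $Z_X=Z_Y$. By \eqref{eq:factorization} it suffices to show that the numbers of cusps, the cone orders and the values of $\etop$ agree.

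\medskip\noindent\textbf{Cusps.}
Corollary~\ref{cor:poles} gives $n_c(X)=n_c(Y)$.

\medskip\noindent\textbf{Cone points.}
We express $Z_X(1-s)/Z_X(s)=Z_Y(1-s)/Z_Y(s)$ by means of \eqref{eq:factorization} and \eqref{eq:reflection}. The gamma factors of the cusps cancel, and we obtain
\[
\frac{H_X(1-s)}{H_X(s)}\,\frac{T_X(s)}{\prod_iZ_{\ell_i(X)}(s)}\doteq\frac{H_Y(1-s)}{H_Y(s)}\,\frac{T_Y(s)}{\prod_iZ_{\ell_i(Y)}(s)}.
\]
Take logarithmic derivatives at $s_k$, and put
\[
\beta\coloneqq\sum_j\beta_{q_j(X)}-\sum_j\beta_{q_j(Y)}.
\]
Lemma~\ref{lem:cone} and \eqref{eq:derivative} show that for $k\ge k_0$, with $k_0$ large,
\begin{equation}\label{eq:betak}
\beta(k)=Q(k)+(-1)^k\int_\R e^{-s_kx}\varphi(x)\,dx+O(e^{-\eps k}).
\end{equation}
Here $Q$ is a polynomial, and $\varphi$ has the properties listed in Proposition~\ref{prop:half}.

Assume that the cone orders differ. Let $q$ be the largest integer that occurs with different multiplicities, and put $z_0\coloneqq e^{-2\pi\mathrm i/q}$. A function of period less than $q$ has no Fourier component of frequency $1/q$. By Lemma~\ref{lem:cone}, the rational function $\sum_{k\ge k_0}\beta(k)z^k$ therefore has a simple pole at $z_0$.

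Now multiply the right hand side of \eqref{eq:betak} by $z^k$ and sum over $k\ge k_0$, for small $|z|$. The polynomial gives a rational function whose only possible pole is $z=1$. The error term gives a function that is holomorphic for $|z|<e^\eps$. The integral gives
\[
F(z)=(-z)^{k_0}\int_\R\frac{e^{-s_{k_0}x}\varphi(x)}{1+ze^{-x}}\,dx,
\]
which is holomorphic near $0$ and on $\C\setminus(-\infty,0)$. By analytic continuation, $F$ differs from $\sum_{k\ge k_0}\beta(k)z^k$ by a function that is holomorphic at $z_0$.

For $q\ge3$ this is impossible, since $z_0$ is not real. For $q=2$ we have $z_0=-1$. Put $z=-1+\mathrm i\eta$ with $0<\eta\le1$. The quotient $\eta/|1+ze^{-x}|$ is bounded uniformly in $x$ and $\eta$, and it tends to $0$ as $\eta\to0$ for every $x\neq0$. Dominated convergence gives $(z+1)F(z)\to0$, which is incompatible with a pole. Hence the cone orders agree.

\medskip\noindent\textbf{Euler characteristic.}
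We compare the orders of $Z_X$ and $Z_Y$ at $-k$. By \eqref{eq:factorization} and \eqref{eq:nu},
\[
m_X(-k)-m_Y(-k)=(2k+1)\bigl(\etop(X)-\etop(Y)\bigr)\qquad(k\in\N_0).
\]
If the Euler characteristics were different, then one of the two orbisurfaces would have a resonance of multiplicity at least $2k+1$ at every point $-k$. This contradicts Theorem~\ref{thm:sector}(i).
\end{proof}

\subsection{The funnel widths}
At the half-integers, \eqref{eq:reflection} contains the funnel widths only in the quotient $\Dd_X/\prod_iZ_{\ell_i}$. The following lemma shows that the numerator cannot imitate the denominator. Its proof uses the product expansion familiar from the theory of Witt vectors.

\begin{lemma}\label{lem:arithmetic}
Let $N\in\N$, and let $\ell\mapsto n_\ell$ be a finitely supported function from $(0,\infty)$ to $\Z$. If all coefficients of the Dirichlet series $\prod_\ell Z_\ell(s)^{n_\ell}$ lie in $\Z[1/N]$, then $n_\ell=0$ for all $\ell$.
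\end{lemma}

\begin{proof}
The series has constant term $1$, and its other exponents lie in a finitely generated subsemigroup of $(0,\infty)$. Removing the smallest positive exponent step by step, we obtain a formal identity
\[
\prod_\ell Z_\ell(s)^{n_\ell}=\prod_{\lambda>0}\bigl(1-\xi_\lambda e^{-\lambda s}\bigr),\qquad \xi_\lambda\in\Z[1/N].
\]
Since $\log Z_\ell(s)=-2\sum_{k\ge1}e^{-k\ell s}/\bigl(k(1-e^{-k\ell})\bigr)$, a comparison of logarithms gives
\begin{equation}\label{eq:ghost}
\sum_{k\ge1}\frac{(\xi_{\lambda/k})^k}{k}=\frac{2}{1-e^{-\lambda}}\sum_{k\ge1}\frac{n_{\lambda/k}}{k}\qquad(\lambda>0).
\end{equation}
By induction on $\lambda$, we see that $\xi_\lambda=0$ unless $\lambda$ is an integer multiple of some $\ell$ with $n_\ell\neq0$.

Assume that the support is not empty. Let $\ell_0$ be its smallest element, and put $n\coloneqq n_{\ell_0}$ and $x\coloneqq e^{-\ell_0}$. For $\lambda=\ell_0$, equation \eqref{eq:ghost} reads $\xi_{\ell_0}=2n/(1-x)$. Hence $x$ is rational, say $x=u/v$ with coprime integers $0<u<v$.

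Let $p$ be a prime. If $\ell>\ell_0$ and $p\ell_0/\ell$ is an integer, then the denominator of $\ell_0/\ell$ equals $p$. For all large $p$, therefore, $\ell_0$ is the only element of the support of which $p\ell_0$ is an integer multiple. For $\lambda=p\ell_0$, equation \eqref{eq:ghost} becomes
\[
p\,\xi_{p\ell_0}+(\xi_{\ell_0})^p=\frac{2n}{1-x^p}=\frac{2n\,v^p}{v^p-u^p}.
\]
The left hand side lies in $\Z[1/N]$. So every prime divisor of $v^p-u^p$ divides $2nN$. However, $\gcd(v^p-u^p,v^{p'}-u^{p'})=v-u$ for distinct primes $p$ and $p'$. The integers $(v^p-u^p)/(v-u)$ are thus pairwise coprime, and they are greater than $1$. It follows that $2nN$ has infinitely many prime divisors, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence follows from Propositions~\ref{prop:RtoL} and~\ref{prop:LtoR}. Suppose that $\mathcal R_X=\mathcal R_Y$. By Proposition~\ref{prop:RtoL}, the numbers of cusps, the cone orders and the values of $\etop$ agree. Let $n_\ell$ be the number of funnels of width $\ell$ in $X$ minus the corresponding number for $Y$. By \eqref{eq:reflection},
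\begin{equation}\label{eq:TT}
\frac{T_X(s)}{T_Y(s)}\doteq\prod_\ell Z_\ell(s)^{n_\ell}.
\end{equation}

By Lemma~\ref{lem:D} we can write $\Dd_X(s)=a_Xe^{-\lambda_Xs}\Dd_X^*(s)$ with $a_X\in\Z\setminus\{0\}$. Here $\Dd_X^*$ is a Dirichlet series with constant term $1$, positive remaining exponents and coefficients in $\Z[1/a_X]$. We do the same for $Y$. Then
\[
F\coloneqq\log\Dd_X^*-\log\Dd_Y^*-\sum_\ell n_\ell\log Z_\ell
\]
is a Dirichlet series with real coefficients and positive exponents.

We evaluate the modulus of \eqref{eq:TT} at $s_k$ and use Proposition~\ref{prop:half}. It follows that $F(s_k)$ coincides with a polynomial in $k$ for all large $k$. Since $F(s_k)\to0$, this polynomial is zero. A non-zero Dirichlet series has no large real zeros, so $F=0$. Thus
\[
\prod_\ell Z_\ell^{\,n_\ell}=\Dd_X^*/\Dd_Y^*
\]
has coefficients in $\Z[1/N]$ with $N=|a_Xa_Y|$. By Lemma~\ref{lem:arithmetic}, all $n_\ell$ vanish.

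Hence $X$ and $Y$ have the same multiset of funnel widths, and in particular the same number of funnels. Since $\etop=2-2g-n_c-n_f$, they also have the same genus.
\end{proof}

\end{document}
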